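\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{{\bf 1}}

\title{A short proof of the asymptotic limits of the principal spectrum point of a nonlocal dispersal cooperative system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onyido, Salako, Uba and Udeani found the limits of the principal spectrum point $\lambda_p$ of a two-stage nonlocal dispersal system when each dispersal rate is small, large or fixed. We obtain all these limits from one fact: $\lambda_p$ extends continuously to the compact square $[0,\infty]^2$ of dispersal rates. The proof uses only strict supersolutions. At an infinite rate, adding a corrector gives the upper bound, and replacing a component by its minimum gives the lower bound. No principal eigenfunction, energy estimate or irreducibility is needed. We also recover their theorem on the sign of $\lambda_p$, and give a direct linear proof that $\lambda_p$ equals the two generalized principal eigenvalues.
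\end{abstract}

\noindent{\bf Key words.} Nonlocal dispersal, cooperative system, principal spectrum point, supersolution, asymptotic limit

\smallskip
\noindent{\bf AMS subject classifications.} 45C05, 47A10, 47B65, 92D25

\section{Introduction}

The juveniles and the adults of a species may move at very different rates, and its survival can depend on both rates. Onyido, Salako, Uba and Udeani \cite{OSUU1,OSUU} studied this dependence for the model
\begin{equation}\label{model}
\begin{cases}
\partial_tu_1=\mu_1\K u_1+ru_2-(a+s+b_{11}u_1+b_{12}u_2)u_1, & x\in\Omega,\ t>0,\\
\partial_tu_2=\mu_2\K u_2+su_1-(e+b_{21}u_1+b_{22}u_2)u_2, & x\in\Omega,\ t>0,
\end{cases}
\end{equation}
on a bounded domain $\Omega\subset\mathbb R^n$, where
\[
\K u(x)=\int_\Omega\kappa(x,y)\big(u(y)-u(x)\big)\,dy .
\]
The densities of juveniles and adults are $u_1$ and $u_2$, and their dispersal rates are $\mu_1$ and $\mu_2$. The functions $r$ and $s$ describe reproduction and maturation, $a$ and $e$ mortality, and the $b_{ij}$ competition. We keep the hypotheses of \cite{OSUU} on the linear terms, with continuity in place of H\"older continuity.

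\medskip
\noindent{\bf (H1)} The kernel $\kappa$ is continuous, strictly positive and symmetric on $\overline\Omega\times\overline\Omega$.

\smallskip
\noindent{\bf (H2)} The functions $a,e,r,s$ are continuous and nonnegative on $\overline\Omega$, with $r\not\equiv0$ and $s\not\equiv0$.
\medskip

Put $h=a+s$. The linearization of \eqref{model} at zero is generated by
\begin{equation}\label{L}
L_\mu=\mu\circ\K+\A,\qquad
L_\mu\varphi=\begin{pmatrix}\mu_1\K\varphi_1\\ \mu_2\K\varphi_2\end{pmatrix}+A(x)\varphi,\qquad
A=\begin{pmatrix}-h&r\\ s&-e\end{pmatrix}.
\end{equation}
The sign of its principal spectrum point $\lambda_p(L_\mu)$ decides whether the species persists \cite{OSUU1}. The main results of \cite{OSUU} give the limits of $\lambda_p(L_\mu)$ as one or both rates tend to $0$ or $\infty$. They extend the scalar results of Shen and Xie \cite{SX} and parallel those of Cantrell, Cosner and Salako \cite{CCS} for local diffusion. Since $\lambda_p(L_\mu)$ need not be an eigenvalue, the proof in \cite{OSUU} first identifies it with two generalized principal eigenvalues, using an existence theorem for nonlinear steady states. Each regime then has its own argument. Those for large rates rely on $L^2$ estimates and on criteria for the existence of eigenfunctions \cite{BS,SX}.

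The closest later work is that of Zhang \cite{Z}. He proves that the spectral bound is continuous in finite parameters, by means of the essential spectrum and perturbation theory, and deduces the small dispersal limit from this continuity. By separate arguments he treats rates that are all large, or partly large and partly zero. His limit theorem assumes that $A(x)$ is irreducible at every point, which here means $rs>0$. Time-periodic systems are considered in \cite{WLSV}. The equality of $\lambda_p$ with the generalized principal eigenvalues has been proved for general cooperative systems by Wang and Zhang \cite{WZ} and by Lin, Cheng and Wang \cite{LCW}; see \cite{ZZ} for a nonlinear version. These proofs approximate the operator by operators that have principal eigenfunctions, obtained from theorems of Krein--Rutman type. These works on general systems also allow kernels that vanish away from the diagonal, which we do not consider.

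Here we carry the continuity point of view to infinite rates. We define strict supersolutions for every $\mu\in[0,\infty]^2$ and show that they can be transferred between nearby values of $\mu$, one equation at a time. This gives all the limits at once, and their values are read off from the definition. Beyond elementary spectral theory, the only tool is the Fredholm alternative for $\K$. We recover in this way the spectral results of \cite{OSUU}, Theorems 2.1--2.6 of the arXiv version. One side assertion there needs a correction in a degenerate case (Remark \ref{rem-sign}). The application to steady states in \cite{OSUU} is not revisited.

Several ingredients are classical. Lemma \ref{lem-CW} is the upper Collatz--Wielandt formula. The corrector is a perturbed test function, as in homogenization \cite{E}, and the averaged inequality at an infinite rate is that of a shadow system \cite{N}. The elimination of one component appears in \cite{OSUU,Z}. The convexity argument in Section \ref{sec-sign} is due to Kato \cite{Ka} and Altenberg \cite{Al}.

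Section \ref{sec-main} states the results and Section \ref{sec-pre} proves two preliminary lemmas. The theorems are proved in Sections \ref{sec-char}--\ref{sec-sign}. The proof of the limits, in Section \ref{sec-lim}, depends only on Section \ref{sec-pre}.

\section{Notations, Definitions and Main Results}\label{sec-main}

\subsection{Notations and Definitions}

Let $X=C(\overline\Omega)$. Both $X$ and $X\times X$ carry the maximum norm $\|\cdot\|$. An inequality between functions is required at every point of $\overline\Omega$ and in every component. A strict inequality between continuous functions therefore survives small uniform perturbations. We set
\[
X^+=\{u\in X:u\ge0\},\qquad X^{++}=\{u\in X:u>0\},\qquad \av u=\frac1{|\Omega|}\int_\Omega u,
\]
and write $u_{\min}$, $u_{\max}$ for the extreme values of $u$. A function also stands for the operator of multiplication by it. The largest eigenvalue of $A(x)$ is $\Lambda(x)$, and that of the averaged matrix $\av A$ is $\tilde\Lambda$.

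\begin{definition}
The \emph{principal spectrum point} of a bounded operator $B$ is
$\lambda_p(B)=\sup\{\operatorname{Re}z:z\in\sigma(B)\}$.
The \emph{generalized principal eigenvalues} of $L_\mu$ are
\begin{align*}
\lambda_*(L_\mu)&=\sup\{\nu: L_\mu\varphi\ge\nu\varphi\ \text{for some }\varphi\in X^{++}\times X^{++}\},\\
\lambda^*(L_\mu)&=\inf\{\nu: L_\mu\varphi\le\nu\varphi\ \text{for some }\varphi\in X^{++}\times X^{++}\}.
\end{align*}
\end{definition}

\subsection{Main Results}

Hypotheses {\bf (H1)} and {\bf (H2)} are assumed throughout.

\subsubsection{Characterization of $\lambda_p(L_\mu)$}

\begin{theorem}[{\cite[Theorem 2.1]{OSUU}}]\label{th-char}
For every $\mu\in(0,\infty)^2$ we have $\lambda_*(L_\mu)=\lambda^*(L_\mu)=\lambda_p(L_\mu)$.
\end{theorem}

\subsubsection{Asymptotic limits of $\lambda_p(L_\mu)$}

The next statement is the main theorem. The interval $[0,\infty]$ has its usual compact topology.

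\begin{theorem}\label{th-lim}
The function $\mu\mapsto\lambda_p(L_\mu)$ on $[0,\infty)^2$ has a continuous extension $\lambda:[0,\infty]^2\to\mathbb R$. Its boundary values give the following limits.
\begin{itemize}
\item[\rm(i)] For two small or two large rates,
\[
\lim_{\max\{\mu_1,\mu_2\}\to0}\lambda_p(L_\mu)=\lambda(0,0)=\Lambda_{\max},\qquad
\lim_{\min\{\mu_1,\mu_2\}\to\infty}\lambda_p(L_\mu)=\lambda(\infty,\infty)=\tilde\Lambda .
\]
\item[\rm(ii)] For $0<\mu_2<\infty$,
\[
\lim_{\mu_1\to0}\lambda_p(L_\mu)=\lambda(0,\mu_2)
=\inf\Big\{\nu>-h_{\min}:\ \lambda_p\Big(\mu_2\K+\frac{rs}{\nu+h}-e\Big)<\nu\Big\}.
\]
\item[\rm(iii)] For $0<\mu_2<\infty$,
\[
\lim_{\mu_1\to\infty}\lambda_p(L_\mu)=\lambda(\infty,\mu_2)
=\inf\Big\{\nu>\lambda_p(\mu_2\K-e):\ \av{r\,(\nu-\mu_2\K+e)^{-1}s-h}<\nu\Big\}.
\]
\item[\rm(iv)] For one small and one large rate,
\[
\lim_{\mu_1\to0,\ \mu_2\to\infty}\lambda_p(L_\mu)=\lambda(0,\infty)
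=\eta_1^*:=\inf\Big\{\nu>-h_{\min}:\ \av{\frac{rs}{\nu+h}-e}<\nu\Big\}.
\]
\end{itemize}
Each infimum in {\rm(ii)--(iv)} has the form $\inf\{\nu>\nu_0:F(\nu)<\nu\}$ with $\nu_0\le0$. It is the unique root of $F(\nu)=\nu$ if $\sup_{\nu>\nu_0}(F(\nu)-\nu)>0$, and it equals $\nu_0$ otherwise. It is positive if and only if $F(0^+)>0$, and it has the sign of $F(0)$ if $\nu_0<0$.

The same assertions hold with $(\mu_1,h,r)$ and $(\mu_2,e,s)$ interchanged.
\end{theorem}

Parts (i)--(iv), with their mirror images, are Theorems 2.2--2.5 of \cite{OSUU}, in that order. Continuity on the square makes the limits in (ii) and (iii) uniform in $\mu_2$. This yields the sign of $\lambda_p(L_\mu)$ when the juveniles move slowly.

\begin{theorem}[{\cite[Theorem 2.6]{OSUU}}]\label{th-sign}\leavevmode
\begin{itemize}
\item[\rm(i)] If $\eta_1^*>0$, there are $\delta,m>0$ such that $\lambda_p(L_\mu)>m$ on $(0,\delta)\times(0,\infty)$.
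\item[\rm(ii)] If $\Lambda_{\max}<0$, there are $\delta,m>0$ such that $\lambda_p(L_\mu)<-m$ on $(0,\delta)\times(0,\infty)$.
\item[\rm(iii)] If $h_{\min}>0$ and $\eta_1^*<0<\Lambda_{\max}$, then $\lambda_p(\mu_2^*\K+rs/h-e)=0$ for exactly one $\mu_2^*>0$. For each $\varepsilon\in(0,\mu_2^*)$ there are $\delta,m>0$ such that $\lambda_p(L_\mu)>m$ on $(0,\delta)\times(0,\mu_2^*-\varepsilon)$ and $\lambda_p(L_\mu)<-m$ on $(0,\delta)\times(\mu_2^*+\varepsilon,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-sign}
(i) The proofs of Theorems 2.5 and 2.6 in the arXiv version of \cite{OSUU} assume $r_{\min}>0$, although the statements do not. No such assumption is made here.

(ii) Theorem 2.5 there also says that $\eta_1^*$ has the sign of $F(0^+)$, where $F(\nu)=\av{rs/(\nu+h)-e}$. Theorem \ref{th-lim} confirms this unless $h_{\min}=0$ and $F(0^+)<0$. In that case $\eta_1^*=0$, so the assertion holds only in the sense that neither number is positive. The case does occur: if $a=0$, $r=1$, $e=2$ and $s$ has a zero, then $F(\nu)\le-1$ for all $\nu>0$.
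\end{remark}

\section{Preliminaries}\label{sec-pre}

Put $K(x)=\int_\Omega\kappa(x,y)\,dy$ and $k_0=|\Omega|\min\kappa>0$. For $u\in X$, hypothesis {\bf (H1)} gives
\begin{align}
\av{\K u}&=0,\label{K1}\\
\K u&\ge k_0\av u-K_{\max}u &&\text{if }u\ge0,\label{K2}\\
\K u(x_0)&\ge k_0\av{u-u_{\min}} &&\text{if }u(x_0)=u_{\min}.\label{K3}
\end{align}

The first lemma applies to operators on $X$, on $X\times X$ and on $\mathbb R^2$: take for $Y$ one copy of $\overline\Omega$, two copies, or two points.

\begin{lemma}\label{lem-CW}
Let $Y$ be a compact metric space and $B$ a bounded operator on $C(Y)$ such that $T=B+c$ preserves nonnegativity for some $c\in\mathbb R$. Then
\[
\nu>\lambda_p(B)\quad\Longleftrightarrow\quad B\varphi<\nu\varphi\ \text{ for some }\varphi>0 .
\]
For such $\nu$, the operator $(\nu-B)^{-1}$ preserves nonnegativity, and $\varphi^\nu=(\nu-B)^{-1}\one$ satisfies $\varphi^\nu>0$ and $\|\varphi^\nu\|\ge1/(\nu-\lambda_p(B))$.
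\end{lemma}

\begin{proof}
The numbers $\nu$ that admit such a $\varphi$ form an open half-line $(\beta,\infty)$ with $\beta\ge-c$. Let $\nu>\beta$. Then $T\varphi\le\theta\varphi$ for some $\varphi>0$ and $0\le\theta<\nu+c$, so
$\|T^j\|=\|T^j\one\|\le\theta^j\varphi_{\max}/\varphi_{\min}$.
The spectral radius of $T$ is thus less than $\nu+c$. Hence $\lambda_p(B)<\nu$ and
\[
(\nu-B)^{-1}=\sum_{j\ge0}(\nu+c)^{-j-1}T^j .
\]
This operator preserves nonnegativity, and $\varphi^\nu\ge(\nu+c)^{-1}\one$. Next,
$B\varphi^\nu=\nu\varphi^\nu-\one\le(\nu-1/\|\varphi^\nu\|)\varphi^\nu$,
so $\beta\le\nu-1/\|\varphi^\nu\|$, that is, $\|\varphi^\nu\|\ge1/(\nu-\beta)$. The resolvent is therefore unbounded as $\nu\downarrow\beta$. It follows that $\beta\in\sigma(B)$, and so $\beta=\lambda_p(B)$.
\end{proof}

\begin{lemma}\label{lem-cor}
For every $f\in X$ there is $w\in X$ with $\K w=\av f-f$.
\end{lemma}

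\begin{proof}
The operator $\K$ is a compact integral operator minus multiplication by $K>0$, so it is Fredholm of index zero. By \eqref{K3} its null space consists of the constants. Its range thus has codimension one, and by \eqref{K1} it is the space of functions of mean zero.
\end{proof}

\section{Proof of Theorem \ref{th-char}}\label{sec-char}

\begin{proof}[Proof of Theorem \ref{th-char}]
Write $L=L_\mu$ and $\gamma=k_0\min\{\mu_1,\mu_2\}$. By \eqref{K2}, for large $c$ the operator $T=L+c$ satisfies
$(Tu)_1\ge\gamma\av{u_1}+ru_2$ and $(Tu)_2\ge\gamma\av{u_2}+su_1$ whenever $u\ge0$. Iterating,
\[
(T^2u)_1\ge\gamma^2\av{u_1}+\gamma r\av{u_2},\qquad
(T^3u)_1\ge\gamma^3\av{u_1}+\gamma^2\av r\av{u_2},
\]
and likewise for the second component. As $\av r,\av s>0$, there is $\delta>0$ such that
\begin{equation}\label{T3}
T^3u\ge\delta\av{u_1+u_2}\one\qquad\text{for all }u\ge0 .
\end{equation}

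Lemma \ref{lem-CW} gives $\lambda^*=\lambda_p$. Suppose that $L\psi\ge\alpha\psi$ and $L\varphi\le\nu\varphi$ with $\psi,\varphi>0$. Scale $\psi$ so that $\psi\le\varphi$ with equality at some point in some component. Evaluating $(\alpha+c)\psi\le T\psi\le T\varphi\le(\nu+c)\varphi$ there gives $\alpha\le\nu$. Hence $\lambda_*\le\lambda^*$.

It remains to find, for a given $\alpha<\lambda_p$, some $\psi>0$ with $L\psi\ge\alpha\psi$. Split $L=J+N$, where
\[
(Ju)_i=\mu_i\int_\Omega\kappa(\cdot,y)u_i(y)\,dy,\qquad N(x)=A(x)-K(x)\operatorname{diag}(\mu_1,\mu_2).
\]
The $2\times2$ matrix $N(x)$ has nonnegative off-diagonal entries. Its eigenvalues are therefore real, and the largest one has a nonnegative eigenvector.

\smallskip
\noindent{\bf Case 1.} The largest eigenvalue of some $N(x_0)$ exceeds $\alpha$. Let $z\ge0$ be a corresponding eigenvector. Then $N(x)z\ge\alpha z$ in a neighborhood of $x_0$: this follows from continuity in a row with $z_i>0$, and from the sign of the off-diagonal entry in a row with $z_i=0$. Take $\chi\in X^+\setminus\{0\}$ supported in that neighborhood. Then $L(\chi z)\ge N\chi z\ge\alpha\chi z$. Since $T$ commutes with $L$, the function $\psi=T^3(\chi z)$ satisfies $L\psi\ge\alpha\psi$, and $\psi>0$ by \eqref{T3}.

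\smallskip
\noindent{\bf Case 2.} All eigenvalues of all $N(x)$ are at most $\alpha$. Then $(\nu-N(x))^{-1}$ is bounded for $(\nu,x)\in[\lambda_p,\lambda_p+1]\times\overline\Omega$. For $\lambda_p<\nu\le\lambda_p+1$, the function $\varphi^\nu=(\nu-L)^{-1}\one>0$ equals $(\nu-N)^{-1}(\one+J\varphi^\nu)$. By Lemma \ref{lem-CW},
\[
\frac1{\nu-\lambda_p}\le\|\varphi^\nu\|\le C\big(1+\av{\varphi^\nu_1+\varphi^\nu_2}\big)
\]
with $C$ independent of $\nu$. Moreover, $T\varphi^\nu\le(\nu+c)\varphi^\nu$ and \eqref{T3} give $(\nu+c)^3\varphi^\nu\ge\delta\av{\varphi^\nu_1+\varphi^\nu_2}\one$. So both components of $\varphi^\nu$ tend to infinity uniformly as $\nu\downarrow\lambda_p$. For $\nu$ close to $\lambda_p$ we obtain $L\varphi^\nu=\nu\varphi^\nu-\one\ge\alpha\varphi^\nu$.
\end{proof}

\section{Proof of Theorem \ref{th-lim}}\label{sec-lim}

We first define $\lambda$. A component with infinite rate is required to be constant, and its inequality is averaged. Precisely, for $d\in[0,\infty]$ and $u,f\in X$ put
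\[
X_d=\begin{cases}X^{++},&d<\infty,\\ \{\text{positive constants}\},&d=\infty,\end{cases}
\qquad
\D_d(u,f)=\begin{cases}d\K u+f,&d<\infty,\\ \av f,&d=\infty.\end{cases}
\]
In both cases $\D_d(u,f)$ is nondecreasing in $f$. A \emph{$\nu$-supersolution at} $\mu\in[0,\infty]^2$ is a pair $\varphi\in X_{\mu_1}\times X_{\mu_2}$ such that
\begin{equation}\label{super}
\D_{\mu_1}\big(\varphi_1,\ r\varphi_2-(\nu+h)\varphi_1\big)<0,\qquad
\D_{\mu_2}\big(\varphi_2,\ s\varphi_1-(\nu+e)\varphi_2\big)<0 .
\end{equation}
Define
\[
\lambda(\mu)=\inf\{\nu:\text{there is a $\nu$-supersolution at }\mu\}.
\]
Every $\nu>\lambda(\mu)$ admits a supersolution, and Lemma \ref{lem-CW} shows that $\lambda(\mu)=\lambda_p(L_\mu)$ on $[0,\infty)^2$. Also
\[
|\lambda(\mu)|\le M:=\max\{\|h\|,\|e\|,\|r\|,\|s\|\}.
\]
Indeed, $\varphi=(1,1)$ satisfies \eqref{super} when $\nu>M$, while the first inequality in \eqref{super}, at a minimum point of $\varphi_1$, forces $\nu>-M$.

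The next lemma transfers a single inequality from a nearby rate $d'$ to the rate $d$. It does so without increasing the unknown, which is why it can be applied to both equations at once.

\begin{lemma}\label{lem-move}
Let $d\in[0,\infty]$ and $C,\varepsilon>0$. There is a neighborhood $U$ of $d$ in $[0,\infty]$ with the following property. If $d'\in U$, $u\in X_{d'}$, $g\in X^+$, $q\in X$, $\|q\|\le C$ and
\begin{equation}\label{row}
\D_{d'}(u,\ g-qu)<0,
\end{equation}
then some $v\in X_d$ satisfies $v\le u$ and $\D_d\big(v,\ g-(q+\varepsilon)v\big)<0$.
\end{lemma}

\begin{proof}
If $d'=d$, take $v=u$. All other $d'$ close to $d$ lie in $(0,\infty)$, and for them \eqref{row} and $g\ge0$ give
\begin{equation}\label{one-sided}
d'\K u\le Cu .
\end{equation}

Suppose that $d<\infty$, and take $v=u$. It suffices to have $(d-d')\K u\le\varepsilon u$. The left side is at most $(d'-d)K_{\max}u$ if $d'>d$, by \eqref{K2}, and at most $C(d-d')u/d'$ if $d'<d$, by \eqref{one-sided}. Both coefficients tend to zero as $d'\to d$.

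Suppose that $d=\infty$, and take $v=u_{\min}$. At a minimum point of $u$, \eqref{K3} and \eqref{one-sided} give $d'k_0\av{u-v}\le Cv$. Averaging \eqref{row} and using \eqref{K1}, we find
\[
\av{g-qv}<\av{q(u-v)}\le C\av{u-v}\le\frac{C^2}{d'k_0}\,v\le\varepsilon v
\]
as soon as $d'\ge C^2/(k_0\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lim}]
In Steps 1 and 2 we fix $\mu\in[0,\infty]^2$ and prove that $\lambda$ is continuous at $\mu$.

\smallskip
\noindent{\bf Step 1.} \emph{Lower semicontinuity.} Let $\varepsilon>0$ and $C=2M+1$, and let $U_i$ be the neighborhood of $\mu_i$ given by Lemma \ref{lem-move}. Take $\mu'\in U_1\times U_2$, a number $\nu\in(\lambda(\mu'),M+1)$, and a $\nu$-supersolution $\varphi$ at $\mu'$. Apply the lemma with
\[
(u,g,q)=(\varphi_1,\,r\varphi_2,\,\nu+h)\quad\text{and}\quad(u,g,q)=(\varphi_2,\,s\varphi_1,\,\nu+e)
\]
to obtain $v_1\le\varphi_1$ and $v_2\le\varphi_2$. The two resulting inequalities remain true when $r\varphi_2$ and $s\varphi_1$ are replaced by the smaller functions $rv_2$ and $sv_1$. So $(v_1,v_2)$ is a $(\nu+\varepsilon)$-supersolution at $\mu$. Letting $\nu\downarrow\lambda(\mu')$ gives $\lambda(\mu)\le\lambda(\mu')+\varepsilon$.

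\smallskip
\noindent{\bf Step 2.} \emph{Upper semicontinuity.} Let $\nu>\lambda(\mu)$, let $\varphi$ be a $\nu$-supersolution at $\mu$, and put $f=(A-\nu)\varphi$. By Lemma \ref{lem-cor}, choose $w_i$ with $\K w_i=\av{f_i}-f_i$. For $\mu'$ near $\mu$ set
\[
\varphi_i'=\begin{cases}\varphi_i+w_i/\mu_i'&\text{if }\mu_i'<\mu_i=\infty,\\ \varphi_i&\text{otherwise,}\end{cases}
\qquad f'=(A-\nu)\varphi' .
\]
Then $\varphi'\to\varphi$ and $f'\to f$ uniformly as $\mu'\to\mu$. In the first case $\varphi_i$ is constant, so
\[
\D_{\mu_i'}(\varphi_i',f_i')=\K w_i+f_i'=\av{f_i}+(f_i'-f_i).
\]
In the second case $\mu_i'$ and $\mu_i$ are both finite or both infinite. In either case, $\D_{\mu_i'}(\varphi_i',f_i')$ converges uniformly to $\D_{\mu_i}(\varphi_i,f_i)<0$. Hence, for all $\mu'$ close to $\mu$, the pair $\varphi'$ is a $\nu$-supersolution at $\mu'$, and $\lambda(\mu')\le\nu$.

\smallskip
\noindent{\bf Step 3.} \emph{Boundary values.} At $\mu=(0,0)$ the operator $L_\mu$ is multiplication by $A$. Its spectrum is $\bigcup_{x\in\overline\Omega}\sigma(A(x))$, so $\lambda(0,0)=\Lambda_{\max}$. At $\mu=(\infty,\infty)$ a supersolution is a positive vector with $\av A\varphi<\nu\varphi$, so $\lambda(\infty,\infty)=\tilde\Lambda$ by Lemma \ref{lem-CW}. This proves (i).

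Let $\mu=(0,d)$ with $0<d\le\infty$. The first inequality in \eqref{super} says that $\nu>-h_{\min}$ and $\varphi_1>r\varphi_2/(\nu+h)$. The second then implies
\begin{equation}\label{scalar}
\D_d\big(\varphi_2,\ (V_\nu-\nu)\varphi_2\big)<0,\qquad V_\nu:=\frac{rs}{\nu+h}-e .
\end{equation}
Conversely, if $\nu>-h_{\min}$ and $\varphi_2\in X_d$ satisfies \eqref{scalar}, then \eqref{super} holds with $\varphi_1=r\varphi_2/(\nu+h)+\delta$ for small $\delta>0$. For $d<\infty$, such a $\varphi_2$ exists exactly when $\lambda_p(d\K+V_\nu)<\nu$, by Lemma \ref{lem-CW}. For $d=\infty$, it exists exactly when $\av{V_\nu}<\nu$. This proves (ii) and (iv).

Let $\mu=(\infty,d)$ with $0<d<\infty$, and normalize $\varphi_1=1$. Now \eqref{super} reads
\[
\av{r\varphi_2-h}<\nu,\qquad(\nu-d\K+e)\varphi_2>s .
\]
By Lemma \ref{lem-CW}, the second inequality forces $\nu>\lambda_p(d\K-e)$ and $\varphi_2\ge R_\nu s$, where $R_\nu=(\nu-d\K+e)^{-1}$. The first then gives $\av{rR_\nu s-h}<\nu$. Conversely, under these two conditions on $\nu$, the function $\varphi_2=R_\nu(s+\delta)>0$ satisfies both inequalities for small $\delta>0$. This proves (iii).

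\smallskip
\noindent{\bf Step 4.} \emph{Roots and signs.} We have $-h_{\min}\le0$, and $\lambda_p(d\K-e)\le0$ by Lemma \ref{lem-CW} with $\varphi=1$. So $\nu_0\le0$. Each $F$ is continuous and nonincreasing. This is clear in (iv), and in (iii) it follows from $\partial_\nu R_\nu=-R_\nu^2$. For (ii), Lemma \ref{lem-CW} shows that $V\mapsto\lambda_p(d\K+V)$ is nondecreasing; since this map commutes with adding constants, it is also $1$-Lipschitz. Thus $F(\nu)-\nu$ is continuous and decreases strictly to $-\infty$, which gives the assertions on roots and signs.

Finally, the argument used only that $h,e,r,s\in X^+$, so the two components may be interchanged.
\end{proof}

\section{Proof of Theorem \ref{th-sign}}\label{sec-sign}

\begin{proof}[Proof of Theorem \ref{th-sign}]
Since $\lambda$ is continuous on a compact square, $\lambda(\mu_1,\cdot)\to\lambda(0,\cdot)$ uniformly as $\mu_1\to0$. It therefore suffices to show that the continuous function $\lambda(0,\cdot)$ has the required strict sign on $[0,\infty]$ in (i) and (ii), and on $[0,\mu_2^*-\varepsilon]$ and $[\mu_2^*+\varepsilon,\infty]$ in (iii).

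For $V\in X$ let $G_V(t)=\lambda_p(\K+tV)$. Writing $\varphi=\exp w$ in Lemma \ref{lem-CW}, we have
\[
G_V(t)=\inf_{w\in X}\ \max_{x\in\overline\Omega}\Big\{\int_\Omega\kappa(x,y)\big[\exp\big(w(y)-w(x)\big)-1\big]\,dy+tV(x)\Big\}.
\]
The maximum is jointly convex in $(w,t)$, so $G_V$ is convex. Also $G_V(0)=0$: take $w=0$ for one inequality, and a minimum point of $w$ for the other. Hence $\lambda_p(d\K+V)=d\,G_V(1/d)$ is nonincreasing in $d>0$. By Theorem \ref{th-lim}(ii), so is $\lambda(0,d)$, and continuity gives
\[
\eta_1^*=\lambda(0,\infty)\le\lambda(0,d)\le\lambda(0,0)=\Lambda_{\max}\qquad(0\le d\le\infty).
\]
This proves (i) and (ii).

For (iii), take $V=rs/h-e$. As $h_{\min}>0$, Theorem \ref{th-lim} shows that $\lambda(0,d)$ has the sign of $\lambda_p(d\K+V)=d\,G_V(1/d)$ for $0<d<\infty$. Since $\lambda(0,\infty)<0<\lambda(0,0)$, the function $G_V(t)$ is negative for all small $t>0$ and positive for all large $t$. Being convex, it has exactly one positive zero $t^*$, and it is negative on $(0,t^*)$ and positive on $(t^*,\infty)$. With $\mu_2^*=1/t^*$, the function $\lambda(0,\cdot)$ is therefore positive on $[0,\mu_2^*)$ and negative on $(\mu_2^*,\infty]$.
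\end{proof}

\end{document}
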